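\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Area}{Area}

\title{A proof without barriers of the half-space theorem for ideal Scherk graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Menezes' half-space theorem for an ideal Scherk graph $\Sigma$ over a domain $D$ of a Hadamard surface. An integration by parts shows that the vertical gap between $\Sigma$ and a disjoint proper minimal surface in $D\times\R$ is constant. No auxiliary minimal surface is constructed, and no elliptic estimate is used. The same proof applies to every parabolic minimal graph over a domain of a Hadamard surface.
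\end{abstract}

\section{Introduction}

Hoffman and Meeks \cite{HM} showed that planes are the only properly immersed minimal surfaces of $\R^3$ contained in a half-space. They used catenoids as barriers, and extensions of their theorem usually depend on finding a substitute for the catenoid. For slices of $M\times\R$ with $M$ parabolic, Rosenberg, Schulze and Spruck \cite{RSS} obtain one by the continuity method, assuming bounded curvature. Colombo, Magliaro, Mari and Rigoli \cite{CMMR} use Perron's method and need only a lower Ricci bound. Ding \cite{D} removes the curvature assumption by means of a nonlinear capacity.

This note concerns the ideal Scherk graphs of Collin and Rosenberg \cite{CR} and G\'alvez and Rosenberg \cite{GR}. We give a new proof of the following theorem of Menezes \cite{Me}; see \cite{MW} for an analogue with constant mean curvature. As usual, surfaces are connected and have no boundary.

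\begin{theorem}\label{main}
Let $M$ be a Hadamard surface with curvature $K_M\le -a^2<0$, let $D\subset M$ be an admissible ideal polygonal domain, and let $\Sigma$ be an ideal Scherk graph over $D$. Then every properly immersed minimal surface $S\subset D\times\R$ that does not meet $\Sigma$ is a vertical translate of $\Sigma$.
\end{theorem}

In \cite{Me}, barriers are built over an exhaustion by annuli, using the continuity method. Gradient, curvature and Schauder estimates give a limit, which is identified by flux formulas and a generalized maximum principle. We need none of these steps. We work directly with the lowest height of $S$ over each point of $D$, and apply to it the usual cutoff argument for bounded supersolutions. Beyond calculus and the elementary geometry of $M$, we use only Alexandrov's theorem on concave functions and, at the very end, the maximum principle for two tangent minimal surfaces.

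The closest earlier argument is due to Colding and Minicozzi \cite{CM}. They reprove the Hoffman--Meeks theorem by showing that the square root of the distance to $S$ is superharmonic on the plane, in the viscosity sense. Their inequality is Euclidean. In our setting the surfaces equidistant from $\Sigma$ bend the wrong way, as Menezes observes when explaining why Mazet's general theorem \cite{Ma} does not apply. We therefore measure the gap vertically and keep the nonlinear operator.

The tools themselves are known. Viscosity methods already enter the half-space problem in \cite{CMMR}. Our regularization by infimal convolution and mollification follows the scheme of Julin and Juutinen \cite{JJ} for the $p$-Laplacian; see \cite{KL} for infimal convolution on manifolds. The identity behind Lemma \ref{algebra} is the one used by Collin and Krust \cite{CK}. Lemma \ref{cutoff} is a weak form of the parabolicity of $\Sigma$ \cite{CR,GR}, and we prove it directly.

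\section{Preliminaries}

Let $d$ be the distance of $M$. Since $M$ is Hadamard, normal coordinates and Fermi coordinates along a geodesic are global, and $d^2$ is smooth on $M\times M$. For a smooth function $w$ on an open subset of $M$, put
\[
W_w=\sqrt{1+|\nabla w|^2},\qquad X_w=\frac{\nabla w}{W_w},\qquad \MM w=\dv X_w .
\]
The graph of $w$ is minimal exactly when $\MM w=0$. In coordinates,
\begin{equation}\label{elliptic}
\MM w=a^{ij}(x,Dw)\,w_{ij}+b(x,Dw),
\end{equation}
where the coefficients are smooth and $(a^{ij})$ is positive definite. We write $s^+=\max\{s,0\}$.

\begin{definition}
An \emph{ideal polygonal domain} is the open convex region $D\subset M$ bounded by a geodesic polygon with $2k$ sides and all its vertices at infinity. An \emph{ideal Scherk graph} over $D$ is the graph $\Sigma$ of a solution of $\MM u=0$ in $D$ that tends to $+\infty$ and $-\infty$ on alternate sides.
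\end{definition}

Admissibility of $D$ is the condition on lengths that characterizes the existence of $u$ \cite{GR}. It plays no other role here. From now on $D$ and $u$ are fixed. The next lemma contains all the global information we need about them.

\begin{lemma}\label{cutoff}
For every compact set $B\subset D$ and every $\delta>0$, there is a Lipschitz function $\eta:D\to[0,1]$ with compact support such that $\eta\ge\frac12$ on $B$ and
\[
\int_D\frac{|\nabla\eta|^2}{W_u}<\delta .
\]
\end{lemma}

\begin{proof}
Fix $p\in D$ and let $\rho=d(p,\cdot)$. The domain $D$ is exhausted by compact geodesic $2k$-gons with vertices on the rays from $p$ to its ideal vertices. So $\Area(D)\le(2k-2)\pi/a^2$ by the Gauss--Bonnet formula.

For $R,T>0$ set
\[
\eta=\Big(1-\frac{\rho}{R}-\frac{|u|}{T}\Big)^+ .
\]
Its support is compact because $|u|\to\infty$ on $\partial D$, and $\eta\ge\frac12$ on $B$ when $R$ and $T$ are large. The convex domain $\Omega=D\cap\{\rho<R\}$ has piecewise smooth boundary, of finite length $L(R)$. The locally Lipschitz field $\max\{-T,\min\{u,T\}\}\,X_u$ has norm at most $T$. Its divergence is $|\nabla u|^2/W_u$ on $\{|u|<T\}$ and zero almost everywhere else. Apply the divergence theorem on $\exp_p(\lambda\exp_p^{-1}\Omega)$ and let $\lambda\uparrow1$. This gives $\int_{\Omega\cap\{|u|<T\}}|\nabla u|^2/W_u\le T L(R)$, and hence
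\[
\int_D\frac{|\nabla\eta|^2}{W_u}\le\frac{2\Area(D)}{R^2}+\frac{2L(R)}{T}.
\]
Choose first $R$ and then $T$ large.
\end{proof}

\begin{lemma}\label{algebra}
For a smooth function $w$, the quantity $Q=\langle\nabla w-\nabla u,X_w-X_u\rangle$ satisfies
\[
Q\ge\frac{W_u}{2}\,|X_w-X_u|^2
\qquad\text{and}\qquad
Q\ge\frac1{2W_u^3}\,\frac{|\nabla(w-u)|^2}{1+|\nabla(w-u)|}.
\]
\end{lemma}

\begin{proof}
In terms of the unit normals $N_w=(-X_w,1/W_w)$ and $N_u=(-X_u,1/W_u)$,
\[
Q=\langle W_wN_w-W_uN_u,\,N_w-N_u\rangle=\tfrac12(W_u+W_w)\,|N_w-N_u|^2 .
\]
The first inequality follows. Next, by Cauchy--Schwarz,
\[
\frac{|\nabla(w-u)|}{W_w}=\Big|X_w-X_u+\Big(\frac1{W_u}-\frac1{W_w}\Big)\nabla u\Big|\le W_u\,|N_w-N_u| .
\]
Thus $Q\ge|\nabla(w-u)|^2/(2W_u^2W_w)$, and $W_w\le W_u(1+|\nabla(w-u)|)$ gives the second inequality.
\end{proof}

Finally, we recall \emph{Alexandrov's theorem} \cite[Section 6.4]{EG}: if $F$ is concave on an open disk of $\R^2$, then for almost every $x$ there is a polynomial $q$ of degree at most two such that $F(z)=q(z)+o(|z-x|^2)$ as $z\to x$.

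\section{Main Result}

Let $S$ be as in Theorem \ref{main}. Being connected, it lies on one side of $\Sigma$. After reflecting both surfaces in $M\times\{0\}$ if necessary, and then translating $S$ vertically, we may assume that
\[
\inf\{t-u(x):(x,t)\in S\}=0 .
\]
Our task is to show that this infimum is attained.

Let $S'$ be the union of $S$ and the graph of $u+1$. By properness, $S'$ is closed in $D\times\R$. Hence
\[
v(x)=\min\{t:(x,t)\in S'\}
\]
defines a lower semicontinuous function on $D$, with $u\le v\le u+1$ and $\inf(v-u)=0$. This function may jump where $S$ folds over. We first approximate it by smooth functions that are nearly supersolutions, and then integrate by parts. The starting point is the following observation.

\begin{lemma}\label{touch}
Suppose that $g$ is smooth and $v-g$ has a local minimum at $y\in D$. Then there is a solution of $\MM f=0$ near $y$ with $f\ge v$, $f(y)=v(y)$ and $\nabla f(y)=\nabla g(y)$.
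\end{lemma}

\begin{proof}
Take a small embedded minimal disk in $S'$ through $(y,v(y))$. On this disk, $t-g(x)$ has a local minimum at that point. So the tangent plane there is parallel to that of the graph of $g$, and the disk is locally the graph of a function $f$. We have $f\ge v$ by the definition of $v$.
\end{proof}

\begin{proposition}\label{approx}
For every compact set $E\subset D$ and every $\delta>0$, there is a smooth function $w$ on $M$ such that
\[
|w-u|\le2\ \text{ on }E,\qquad \int_E|w-v|<\delta,\qquad \int_E(\MM w)^+<\delta .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: infimal convolution.} Let $E'\subset D$ be a compact neighborhood of $E$. Put $A=\sup_{E'}v-\inf_{E'}v$ and $C=1+\max_{E'}|K_M|$. For $\eps>0$ and $x\in M$ define
\[
v_\eps(x)=\min_{y\in E'}\Big(v(y)+\frac{d(x,y)^2}{2\eps}\Big).
\]
Let $x\in E$, let $y$ attain the minimum, and put $\ell=d(x,y)$. Since $x$ is also a competitor,
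\[
u(y)\le v(y)\le v_\eps(x)\le v(x)\le u(x)+1
\qquad\text{and}\qquad \ell\le\sqrt{2A\eps}.
\]
For small $\eps$, independently of $x$, the segment from $x$ to $y$ therefore lies in the interior of $E'$, and $|v_\eps-u|\le1$ on $E$. By lower semicontinuity, $v_\eps\to v$ pointwise on $E$ as $\eps\to0$, and hence in $L^1(E)$.

\emph{Step 2: near each $x\in E$ there is a smooth $\psi\ge v_\eps$ with $\psi(x)=v_\eps(x)$ and $\MM\psi(x)\le C\sqrt{2A\eps}$.} Lemma \ref{touch}, with $g=-d(x,\cdot)^2/(2\eps)$, gives a solution $f\ge v$ near $y$ with $f(y)=v(y)$ and $|\nabla f(y)|=\ell/\eps$. Take Fermi coordinates $(s,r)$ along a geodesic through $x=(0,0)$ and $y=(\ell,0)$. The metric is $G\,ds^2+dr^2$, where
\[
G=1-K_M(s,0)\,r^2+O(|r|^3),
\]
so $G\le1+Cr^2$ near the segment from $x$ to $y$. For small $(s,r)$, the coordinate line from $(s,r)$ to $(s+\ell,r)$ thus has length at most $\ell\sqrt{1+Cr^2}$. Using its endpoint as a competitor, we get
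\[
v_\eps(s,r)\le\psi(s,r):=f(s+\ell,r)+\frac{\ell^2}{2\eps}(1+Cr^2),
\]
with equality at $x$. Along $r=0$ the metric is Euclidean to first order, so there $\MM$ has its Euclidean expression
\[
\MM\psi=\frac{(1+\psi_r^2)\psi_{ss}-2\psi_s\psi_r\psi_{sr}+(1+\psi_s^2)\psi_{rr}}{(1+\psi_s^2+\psi_r^2)^{3/2}} .
\]
Since $\MM f(y)=0$ and $W_f(y)\ge\ell/\eps$, it follows that
\[
\MM\psi(x)=\frac{1+f_s(y)^2}{W_f(y)^3}\cdot\frac{C\ell^2}{\eps}\le\frac{C\ell^2}{\eps\,W_f(y)}\le C\ell\le C\sqrt{2A\eps}.
\]

\emph{Step 3: mollification.} Fix $\eps$ and identify $M$ with $\R^2$ by normal coordinates. For $\Lambda$ large, $v_\eps(x)-\Lambda|x|^2$ is concave on an open disk containing $E'$, being a minimum of concave functions there. Let $w_j$ be the standard mollification of $v_\eps$ at scale $1/j$. On $E$ we have $w_j\to v_\eps$ uniformly and, for large $j$, the gradients $Dw_j$ are uniformly bounded and $D^2w_j\le2\Lambda I$. By \eqref{elliptic}, the functions $(\MM w_j)^+$ are uniformly bounded on $E$.

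By Alexandrov's theorem, $v_\eps$ has a second order Taylor polynomial $q$ at almost every $x\in E$. The remainder is $o(j^{-2})$ on the disk of radius $1/j$ about $x$, so $Dw_j(x)\to Dq(x)$ and $D^2w_j(x)\to D^2q(x)$. Step 2 gives $Dq(x)=D\psi(x)$ and $D^2q(x)\le D^2\psi(x)$. Hence $\MM w_j(x)\to\MM q(x)\le\MM\psi(x)$, and dominated convergence yields
\[
\lim_{j\to\infty}\int_E(\MM w_j)^+\le C\sqrt{2A\eps}\,\Area(E).
\]
Take $w=w_j$, choosing first $\eps$ small and then $j$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Put $\varphi=v-u$ and fix a closed disk $B\subset D$. For $\delta=1/n$, take $\eta_n$ from Lemma \ref{cutoff}, and then $w_n$ from Proposition \ref{approx} with $E=\operatorname{supp}\eta_n$. Write
\[
\varphi_n=w_n-u,\qquad Y_n=X_{w_n}-X_u,\qquad Q_n=\langle\nabla\varphi_n,Y_n\rangle .
\]
Then $\dv Y_n=\MM w_n$, and $0\le2-\varphi_n\le4$ on $E$. The field $\eta_n^2(2-\varphi_n)Y_n$ has compact support, so its divergence has integral zero. That is,
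\begin{align*}
\int_D\eta_n^2Q_n
&=\int_D2\eta_n(2-\varphi_n)\langle\nabla\eta_n,Y_n\rangle+\int_D\eta_n^2(2-\varphi_n)\MM w_n\\
&\le\frac14\int_D\eta_n^2W_u|Y_n|^2+64\int_D\frac{|\nabla\eta_n|^2}{W_u}+4\int_E(\MM w_n)^+\\
&\le\frac12\int_D\eta_n^2Q_n+\frac{68}{n},
\end{align*}
where the last line uses the first inequality of Lemma \ref{algebra}. Hence $\int_BQ_n\to0$. The second inequality of that lemma, together with Jensen's inequality for the increasing convex function $s^2/(1+s)$, gives $\int_B|\nabla\varphi_n|\to0$. As $\varphi_n\to\varphi$ in $L^1(B)$, the distributional gradient of $\varphi$ vanishes inside $B$. Since $B$ is arbitrary and $D$ is connected, $\varphi$ equals a constant $m\ge0$ almost everywhere.

Suppose that $m>0$. Since $\inf\varphi=0$, there is a point $x$ with $\varphi(x)<m$. On a closed disk in $D$ of center $x$ and radius $r$, the function $\varphi+2d(x,\cdot)^2/r^2$ attains its minimum at some point $y$. This point is interior because $0\le\varphi\le1$, and $\varphi(y)\le\varphi(x)<m$. Lemma \ref{touch} then gives $\varphi\le f-u<m$ on a whole neighborhood of $y$, a contradiction.

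So $m=0$, and $S$ touches $\Sigma$ from above. By the maximum principle and connectedness, $S\subset\Sigma$. Being properly immersed, $S$ is open and closed in $\Sigma$. Therefore $S=\Sigma$.
\end{proof}

\begin{remark}
The bound $K_M\le-a^2$, the shape of $D$ and the boundary values of $u$ were used only in Lemma \ref{cutoff}. For any graph $\Sigma$ over $D$ one has $\int_D|\nabla\eta|^2/W_u\le\int_\Sigma|\nabla^\Sigma\eta|^2$. So that lemma also holds whenever $\Sigma$ is parabolic, that is, whenever its compact subsets have zero capacity. The conclusion of Theorem \ref{main} is therefore valid for every parabolic minimal graph over a domain of a Hadamard surface. This includes the plane in $\R^3$ and the entire graphs of conformal type $\mathbb C$ constructed in \cite{CR,GR}.
\end{remark}

\end{document}
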